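\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Zt}{\mathbb Z^2}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Bose glass to all orders in twisted-bilayer optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster Gutzwiller calculations predict that interacting bosons in twisted-bilayer optical lattices form a Bose glass. We study the exact ground state of the same Hamiltonian in deep lattices, where one small parameter $\eps$ bounds all couplings between two-site clusters. For almost every twist angle, including $30^\circ$ and $45^\circ$, and throughout intervals of the chemical potential, we prove that the superfluid stiffness is at most $\exp(-\eps^{-b})$ with $b>0$. The compressibility has a sharp closed-form lower bound of order $1/\ln(1/\eps)$, valid down to a resolution $\exp(-\eps^{-b})$ in the chemical potential. The gas is thus a Bose glass to all orders in $\eps$, and inter-layer interactions alone can produce it. The density-wave lobes predicted for incommensurate angles do not survive in this regime. At nearby commensurate angles the density instead forms a staircase, up to equally small errors. We do not prove that the stiffness is exactly zero.
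\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms can be loaded into two square lattices that are rotated against each other, with two internal states playing the role of the layers~\cite{GTC,Meng}. The structure is periodic at commensurate twist angles and quasiperiodic otherwise. In the second case one expects a Bose glass (BG), a ground state that is compressible but has no superfluid stiffness~\cite{FWGF}. Such a phase has been observed in an optical quasicrystal~\cite{Yu}.

Paul, Recher and Santos~\cite{PRS} studied the interacting bilayer with a cluster Gutzwiller ansatz. They identified the BG as the regime in which sites with a mean field above a fixed threshold exist but do not percolate. For an incommensurate angle they binned the inter-layer couplings into four or five values. They found wide BG regions, even without inter-layer hopping, and several density-wave lobes. Related mean-field studies treat interaction-induced glasses~\cite{Zeng,Ding} and commensurate hexagonal bilayers~\cite{Paul}. For single-layer twisted potentials, finite-temperature Monte Carlo simulations show density plateaus at commensurate angles and a BG at incommensurate ones~\cite{Johnstone}. Rigorous results exist for Mott insulators~\cite{ALSSY,FFU}, and for the vanishing Drude weight of weakly interacting fermions in a strong quasiperiodic potential~\cite{Mastropietro}. They do not cover the bilayer, whose interactions are strong and whose modulation lies in the couplings.

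In this paper, we bound the two quantities that define a BG in the exact ground state. We use no mean-field approximation, threshold or binning, and we truncate neither the occupations nor the range of the couplings. In deep lattices with Wannier width $l_0$, the clusters are coupled with a strength $\eps\sim e^{-1/16l_0^2}$. Our main result, Theorem~\ref{th:main}, states that at Diophantine angles the stiffness $\Upsilon$ and the compressibility $\kappa_\delta$, resolved on a scale $\delta$, obey
\begin{equation}
\Upsilon\le e^{-\eps^{-b}},\qquad \kappa_\delta\ge(1-\eps^b)\,\kappa_0
\end{equation}
for $\delta$ as small as $e^{-\eps^{-b}}$. Here $\kappa_0\propto l_0^2$ is explicit. Both bounds hold at every point of an interval of chemical potentials, so no resonant values have to be removed from it.

Section~\ref{sec:model} defines the model, shows that resonant clusters form finite pockets, and develops the local estimates that replace the Gutzwiller ansatz. Section~\ref{sec:comm} applies them to commensurate angles. Section~\ref{sec:incomm} proves the main result, and Sec.~\ref{sec:concl} discusses its limits.

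\section{Model and Methods}
\label{sec:model}

\subsection{Hamiltonian}

We use the model of Ref.~\cite{PRS}, with the lattice spacing and the on-site repulsion $U$ set to one. The sites of layer 2 form $\Zt$. Those of layer 1 form $R_\theta\Zt+u$, where $R_\theta$ is the rotation by $\theta$ and $u$ is an arbitrary shift. On a finite set $\Lambda$ of sites,
\begin{align}
H&=\sum_i\Big[\tfrac12n_i(n_i-1)-\mu_in_i\Big]+\sum_{\{i,j\}}W_{ij},\label{eq:H}\\
W_{ij}&=V_{ij}n_in_j-t_{ij}(a_i^\dagger a_j+a_j^\dagger a_i).\nonumber
\end{align}
Within a layer, the only coupling is the nearest-neighbor hopping $t$. Sites of opposite layers at distance $d_{ij}$ have
\begin{equation}
t_{ij}=t_\perp g_{ij},\quad V_{ij}=V_\perp g_{ij}^2,\quad g_{ij}=e^{-d_{ij}^2/4l_0^2}.
\end{equation}
We allow a bias between the layers, $\mu_i=\mu\pm\Delta/2$. Reference~\cite{PRS} has $\Delta=0$. The parameters $t_\perp\ge0$, $V_\perp\ge0$ and $\Delta$ are fixed and arbitrary. We consider the regime
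\begin{equation}
\eps\equiv e^{-1/16l_0^2}\ll1,\qquad 0\le t\le\eps .
\end{equation}
This is the deep-lattice limit. At depth $s$ one has $\eps=e^{-\pi^2\sqrt s/16}$, while the tunneling decays faster, as $e^{-2\sqrt s}$.

Let $E(\Lambda)$ be the lowest eigenvalue of $H$ over all particle numbers. Let $e(\mu)$ be the limit of $E/L^2$ for squares of side $L$. The limit exists because cutting a square into large boxes costs only boundary terms (Lemma~\ref{lem:local}), and local environments are periodic or equidistributed. For incommensurate $\theta$ it does not depend on $u$. The function $e$ is concave, and the density $\rho=-\partial_\mu e$ denotes either one-sided derivative. We define
\begin{equation}
\kappa_\delta(\mu)=\frac{2e(\mu)-e(\mu+\delta)-e(\mu-\delta)}{\delta^2},
\end{equation}
which is the average of $d\rho/d\mu$ over a triangular window of half-width $\delta$.

To define the stiffness~\cite{FBJ}, we glue the square into a torus. Inter-layer couplings then use the torus distance, and $t$ connects sites of one layer at torus distance at most one. The mismatch at the two seams will not contribute. We multiply $a_i^\dagger a_j$ by $e^{i\Phi(x_i-x_j)_1/L}$, where $x_i-x_j$ is the shortest displacement. With $E_L(\Phi)$ the resulting ground-state energy,
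\begin{equation}
\Upsilon=\limsup_{L\to\infty}\,\sup_{\Phi\ne0}\frac{2\,[E_L(\Phi)-E_L(0)]}{\Phi^2}.
\end{equation}

\subsection{Site clusterization}

Following Ref.~\cite{PRS}, we group the sites into clusters. Two sites of opposite layers form a pair if their distance is below $1/2$, so that a site has at most one partner. Every other site is a cluster by itself. The position $x_c$ of a pair is that of its layer-1 site, and its displacement $v$ is the vector from the partner to that site. Distinct clusters have positions at least $1/2$ apart.

We call bonds between different clusters \emph{weak}. With $w_{ij}=t_{ij}+V_{ij}$, the Gaussian decay gives
\begin{equation}
\sum_{j:\ \{i,j\}\ {\rm weak}}w_{ij}\,e^{d_{ij}}\le C\eps .\label{eq:weak}
\end{equation}
Constants $C$ may change from line to line. They never depend on $\eps$, $t$, $u$ or the volume.

Let $h_c$ be the Hamiltonian of an isolated cluster and $e_c$ its lowest eigenvalue. For a pair, $h_c=h(g)$ depends only on $g=e^{-|v|^2/4l_0^2}$. Let $\omega_N(g)$ be the lowest eigenvalue of $h(g)$ with $N$ particles, including the term $-\mu N$.

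We call $\mu$ \emph{regular} if there are points $0<g_1<\dots<g_k<1$ with two properties:
\begin{enumerate}
\item At every other $g\in[0,1]$, a single particle number $N(g)$ minimizes $\omega_N(g)$.
\item At $g_j$ exactly two particle numbers minimize it. Their energies are analytic near $g_j$, and their slopes in $g$ differ by $\lambda_j>0$.
\end{enumerate}
We write $\nu_j$ for the jump of $N(g)$ as $g$ increases through $g_j$. A regular $\mu$ is \emph{nondegenerate} if the minimizing $\omega_N(g)$ are always simple eigenvalues in their sectors. Both conditions are open in $\mu$.

For $t_\perp>0$ and $\Delta=0$, every $\mu$ outside a discrete set is regular and nondegenerate. Indeed, $\omega_N$ is simple for $g>0$ by the Perron--Frobenius theorem, and analytic on $[0,1]$. In a bounded range of $\mu$ only finitely many $N$ compete. Tangential crossings, and crossings at $g=0$ or $1$, then occur for finitely many $\mu$. So do triple crossings, unless three $\omega_N$ are collinear in $N$ for all $g$. At $g=0$ the only collinear triples are $(2n,2n+1,2n+2)$. Hopping shifts the middle one at first order in $g$ and the other two only at second order, so this does not happen.

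For incommensurate $\theta$ the displacements are equidistributed, and the crossing $g_j$ occurs on the circle $|v|=r_j$, with $r_j^2=4l_0^2\ln(1/g_j)$. Without weak bonds, the density is therefore
\begin{equation}
\rho_0(\mu)=N(0)+4\pi l_0^2\sum_j\nu_j\ln(1/g_j).
\end{equation}
Since $dg_j/d\mu=-\nu_j/\lambda_j$, its derivative is
\begin{equation}
\kappa_0(\mu)=4\pi l_0^2\sum_{j=1}^k\frac{\nu_j^2}{\lambda_jg_j}.\label{eq:kappa0}
\end{equation}
For $k\ge1$ this is of order $l_0^2=1/[16\ln(1/\eps)]$.

Below, $\mu$ lies in a fixed compact interval $I$ of regular values, on which the constants $C$ may depend.

\subsection{Percolation analysis}

The angle $\theta$ is \emph{Diophantine} if, for some $c_\theta>0$ and $\tau\ge1$,
\begin{equation}
\dist(R_\theta z,\Zt)\ge c_\theta|z|^{-\tau}\quad\text{for }0\ne z\in\Zt.\label{eq:dio}
\end{equation}
For given $z$, the angles with $\dist(R_\theta z,\Zt)<\eta$ have measure at most $C\eta$. Hence almost every $\theta$ satisfies Eq.~\eqref{eq:dio} with $\tau=3$. By Liouville's inequality, it also holds for some $\tau$ whenever $e^{i\theta}$ is algebraic and $\theta$ is incommensurate. This includes $30^\circ$, $45^\circ$, and the angle $\arccos(4/5)+3^\circ$ of Ref.~\cite{PRS}.

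We fix the scales
\begin{equation}
D=\eps^{-1/(32\tau)},\quad \gamma=\eps^{1/4}=D^{-8\tau},\quad b=\frac1{128\tau},
\end{equation}
so that $\eps^{-b}=D^{1/4}$ and $\eps D^6\ll\gamma$. Throughout, $\eps$ is sufficiently small in terms of $t_\perp,V_\perp,\Delta,I,c_\theta$ and $\tau$.

A pair is \emph{active}, of type $j$, if $|g-g_j|\le\gamma$. All other clusters are \emph{inert}. An inert cluster has a preferred particle number $N_c$, and any other number costs an energy of at least $\gamma/C$. If $\mu$ is nondegenerate, $h_c$ also has a unique ground state with a gap of at least $\gamma/C$.

We link active pairs whose distance is at most $D$, and call the connected components \emph{pockets}. They play the role of the mobility islands of Ref.~\cite{PRS}. The next lemma shows that they do not percolate. It is an elementary instance of counting resonant sites near a curve, as in Ref.~\cite{BGS}.

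\begin{lemma}\label{lem:pockets}
Suppose that Eq.~\eqref{eq:dio} holds for $|z|\le D^4$.

(i) Fix $0<|z|\le D$ and types $j,j'$. Consider the displacements $v$ for which a pair is active of type $j$, and the layer-1 site shifted from it by $R_\theta z$ belongs to an active pair of type $j'$. They lie in two discs of radius $CD^{-7\tau/2}$.

(ii) Every pocket has diameter at most $CD^3$.
\end{lemma}

\begin{proof}
Active displacements are shorter than $1/4$. The second displacement is therefore $v+p$, where $p$ is the shortest representative of $R_\theta z$ modulo $\Zt$, and $|p|\ge c_\theta D^{-\tau}$. Both $|v|^2-r_j^2$ and $|v+p|^2-r_{j'}^2$ are $O(\gamma)$. Their difference fixes the component of $v$ along $p$ up to $C\gamma D^\tau$. The other component is then fixed, apart from its sign, up to $C(\gamma D^\tau)^{1/2}$. This proves (i).

Assign to each link of a chain of distinct active pairs its $z$, $j$, $j'$ and disc. There are at most $CD^2$ possibilities. In a longer chain, two of the first $CD^2+1$ links share them. Their starting sites differ by $R_\theta z'$ with $0<|z'|\le CD^3$, and $\dist(R_\theta z',\Zt)\le CD^{-7\tau/2}$. This contradicts Eq.~\eqref{eq:dio} for large $D$, which proves (ii).
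\end{proof}

\subsection{Local estimates}

The gas as a whole need not have a gap, so we use only the gaps of inert clusters. In this subsection $H$ is the Hamiltonian~\eqref{eq:H} on any finite set of sites or on the torus, possibly with some weak bonds switched off. Its ground-state energy is $E$. We set $m_i=1+n_i^2$ and note that
\begin{equation}
\pm W_{ij}\le w_{ij}(m_i+m_j).\label{eq:Wm}
\end{equation}
For a set $\cR$ of clusters, away from any seam, we define
\begin{equation*}
K_\cR=\sum_{c\in\cR}(h_c-e_c),\qquad M_\cR=\sum w_{ij}e^{d_{ij}}(m_i+m_j),
\end{equation*}
where the second sum runs over the weak bonds touching $\cR$.

\begin{lemma}\label{lem:local}
For any weights $0\le\eta_i\le1$,
\begin{align}
\textstyle\sum_i\eta_im_i&\le4(H-E)+C\textstyle\sum_i\eta_i,\label{eq:m}\\
M_\cR&\le C\eps\,(H-E+|\cR|),\label{eq:M}\\
K_\cR&\le2(H-E)+C\eps|\cR|.\label{eq:K}
\end{align}
\end{lemma}

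\begin{proof}
In $H'=H-\frac14\sum_i\eta_im_i$, each $n_i^2$ has a coefficient of at least $1/4$. A ground state of $H'$ obeys $\langle a_i^\dagger[H',a_i]\rangle\ge0$. Since $V_{ij}\ge0$ and $\sum_jt_{ij}\le C$, this gives $\langle n_i^2\rangle\le C\max_j\langle n_j\rangle$. Maximizing over $i$ yields $\langle m_i\rangle\le C$. Hence $H'\ge E-C\sum_i\eta_i$, which is Eq.~\eqref{eq:m}. Equation~\eqref{eq:M} follows from Eqs.~\eqref{eq:weak} and~\eqref{eq:m}.

Now remove the weak bonds touching $\cR$. The resulting operator $H''$ is $K_\cR$ plus an operator acting outside $\cR$, so $K_\cR\le H''-\inf H''$. Moreover $\pm(H''-H)\le M_\cR$, and Eq.~\eqref{eq:M} gives Eq.~\eqref{eq:K}.
\end{proof}

In particular, $\langle m_i\rangle\le C$ in every ground state. We will also use a perturbative consequence. Let $\mu$ be nondegenerate and let $B$ consist of at most $CD^6$ inert clusters. The weak bonds and a shift of the chemical potential by at most $\eps$ are bounded by $C\eps(K_B+D^6)$. Since $\eps D^6\ll\gamma$, the min--max principle shows that for $|\mu'-\mu|\le\eps$,
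\begin{equation}
E(B)\text{ is linear in }\mu'\text{ with slope }-\textstyle\sum_{c\in B}N_c.\label{eq:lin}
\end{equation}

Lemma~\ref{lem:local} also holds for the sum of two Hamiltonians acting on two copies of the Fock space, with $h_c$, $m_i$ and $W_{ij}$ summed over the copies. We attach a \emph{label} to each cluster. For one copy, the label is the particle number of the cluster. For two copies, it is the operator $\sigma_c=\pm1$ that exchanges the two copies of the cluster.

In both cases the labels commute with each other and with all $h_c$ and $m_i$. A weak bond connects a label configuration $s$ to at most three others. Let $\phi_s$ be the components of a vector $\phi$. By Eq.~\eqref{eq:Wm} and the Cauchy--Schwarz inequality, any function $F$ on connected pairs $(s,s')$ obeys
\begin{multline}
\Big|\sum_{s,s'}F(s,s')\langle\phi_s|W_{ij}|\phi_{s'}\rangle\Big|\\
\le Cw_{ij}\sup|F|\;\langle\phi|\chi_F(m_i+m_j)|\phi\rangle.\label{eq:schur}
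\end{multline}
Here $\chi_F$ projects on the configurations that occur in a pair with $F\ne0$. This leads to an estimate of Agmon type~\cite{Agmon}.

\begin{lemma}\label{lem:agmon}
Let $|\cR|\le CD^6$, and let $Z\ge0$ be a function of the labels in $\cR$. Suppose that a weak bond of length $d$ changes $Z$ by at most $d+2$, and that $K_\cR\ge\gamma/C$ on the subspace $Z>0$. Then every ground state $\psi$ with a definite particle number obeys
\begin{equation}
\langle\psi|e^{2Z}m_i|\psi\rangle\le C\quad\text{for all sites }i.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=e^Z\psi$, which lies in a finite-dimensional sector, and let $X=\langle\phi|H-E|\phi\rangle$. Since $e^ZHe^{-Z}\phi=E\phi$,
\begin{equation*}
X=\sum_{\{i,j\}}\sum_{s,s'}[1-\cosh(Z_s-Z_{s'})]\langle\phi_s|W_{ij}|\phi_{s'}\rangle .
\end{equation*}
Only weak bonds touching $\cR$ contribute. Equations~\eqref{eq:schur} and~\eqref{eq:M} give $X\le C\eps(X+|\cR|\,\|\phi\|^2)$, and hence $X\le C\eps|\cR|\,\|\phi\|^2$.

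By Eq.~\eqref{eq:K}, the part of $\phi$ with $Z>0$ has squared norm at most $C\eps|\cR|\gamma^{-1}\|\phi\|^2\le\frac12\|\phi\|^2$. The part with $Z=0$ has norm at most one. Thus $\|\phi\|^2\le2$ and $X\le C$, and Eq.~\eqref{eq:m} completes the proof.
\end{proof}

Next we show that the energy of a pocket is insensitive to the rest of the gas. Related statements, that arbitrary perturbations act locally on a gapped background, are proved in Refs.~\cite{HTW,BDDF}. The idea of swapping two copies has been used for locality estimates in Ref.~\cite{AHLW}. Here we combine it with a majority vote, which handles unbounded occupations and Gaussian tails directly.

\begin{lemma}\label{lem:swap}
Let $\Lambda$ be any finite set of sites, and let $P$ be a set of its clusters with diameter at most $CD^3$. Let $B$ consist of the clusters of $\Lambda$ within distance $D/2$ of $P$. Suppose that each cluster in $B\setminus P$ has a unique ground state with a gap of at least $\gamma/C$. Then
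\begin{equation*}
E(\Lambda)-E(\Lambda\setminus P)=E(B)-E(B\setminus P)+O(e^{-D/40}).
\end{equation*}
\end{lemma}

\begin{proof}
Define $H_{\alpha\beta}$, for $\alpha,\beta\in\{0,1\}$, by multiplying the weak bonds touching $P$ by $\alpha$ and the bonds leaving $B$ by $\beta$. The claim says that the two-copy Hamiltonians
\begin{equation*}
\mathbf H=H_{11}\otimes1+1\otimes H_{00},\qquad
\mathbf H'=H_{01}\otimes1+1\otimes H_{10}
\end{equation*}
have the same ground-state energy up to $O(e^{-D/40})$.

Take all integers $r\in[D/6,D/3]$, dropping the largest if their number is even. For each, let $\Pi_r$ be the product of the $\sigma_c$ with $\dist(x_c,P)\le r$. Let $\cS=\pm1$ be the value taken by the majority of the $\Pi_r$, and let $Z$ be the size of the minority. Let $\cR$ be the annulus $D/6<\dist(x_c,P)\le D/3$. Then $Z$ depends only on the labels in $\cR$. If $r_0$ is the smallest radius, $\cS$ equals $\Pi_{r_0}$ times a function of these labels.

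Lemma~\ref{lem:agmon} applies to $Z$, for both $\mathbf H$ and $\mathbf H'$. First, $Z>0$ requires $\sigma_c=-1$ for some $c\in\cR$. This costs $\gamma/C$, because the ground state of the doubled cluster is symmetric. Second, a bond present in both copies flips either both of its labels or neither. It therefore changes at most $d+2$ of the $\Pi_r$. A bond touching $\cR$ that is present in only one copy has $d\ge D/6-1$, which exceeds the maximum of $Z$.

We now compare $\cS\mathbf H'\cS$ with $\mathbf H$ in a ground state $\psi$ of $\mathbf H$. The terms $h_c$ and the bonds not touching $B$ agree. Bonds touching $B$ with $d>D/40$ contribute at most $C\eps|B|e^{-D/40}$, by Eqs.~\eqref{eq:weak} and~\eqref{eq:Wm}. The shorter weak bonds are of three kinds:
\begin{itemize}
\item A bond touching $P$ lies inside the radius $r_0$. Conjugation by $\cS$ moves it from the second copy to the first, as required.
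\item A bond leaving $B$ commutes with $\cS$. It acts on the first copy in both Hamiltonians.
\item Any other bond is present in both copies. Conjugation changes only those matrix elements that reverse the majority. This requires $Z\ge D/20$ before and after. By Eq.~\eqref{eq:schur} and Lemma~\ref{lem:agmon}, these bonds contribute at most $C\eps|B|e^{-D/10}$.
\end{itemize}
Since $\eps|B|\ll1$, the trial state $\cS\psi$ gives $\inf\mathbf H'\le\inf\mathbf H+Ce^{-D/40}$. Exchanging the roles of $\mathbf H$ and $\mathbf H'$ gives the reverse inequality.
\end{proof}

\section{Commensurate twist angle}
\label{sec:comm}

Lemma~\ref{lem:pockets} uses Eq.~\eqref{eq:dio} only for $|z|\le D^4$, so it covers commensurate angles with large moir\'e cells. For example, take any angle within $\frac12c_\theta D^{-4\tau-4}$ of a Diophantine one. It satisfies the condition with $c_\theta/2$ in place of $c_\theta$. That range contains commensurate angles whose cell area is bounded by a power of $D$.

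\begin{theorem}\label{th:comm}
Let $I$ consist of nondegenerate values. Let $\theta$ be commensurate, with a moir\'e cell of area $A\le e^{\eps^{-b}}$, and let Eq.~\eqref{eq:dio} hold for $|z|\le D^4$. Then the number $A\rho$ of bosons per cell lies within $e^{-\eps^{-b}}$ of an integer, for all $\mu\in I$ outside a set of measure $e^{-\eps^{-b}}$.
\end{theorem}

\begin{proof}
Cover $I$ by $C/\eps$ intervals $J$ of length $\eps$, and classify the clusters at the midpoint of each. In a large square, first discard the pockets whose $D/2$-neighborhood meets the boundary. This costs only a boundary term. Then delete the remaining pockets one at a time, and finally the inert clusters one at a time. Lemma~\ref{lem:swap} applies at every step and for every $\mu\in J$.

By Eq.~\eqref{eq:lin}, an inert cluster contributes a linear function of $\mu$ with slope $-N_c$. A pocket contributes $E(B)-E(B\setminus P)$. Here $E(B)$ is concave and piecewise linear, with integer slopes of modulus at most $C|B|$, and $E(B\setminus P)$ is linear. The contribution thus has at most $CD^6$ kinks.

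The pockets repeat periodically, with at most $A$ per cell. On $J$ we obtain
\begin{equation*}
Ae(\mu)=G(\mu)+O(Ae^{-D/40}),
\end{equation*}
where $G$ is piecewise linear with integer slopes and at most $CAD^6$ kinks. Suppose that $\mu$ is farther than $e^{-D/80}$ from the kinks and from the ends of $J$. Concavity of $e$ then gives $|A\rho+G'|\le CAe^{-D/80}$. The excluded set has total measure at most $CAD^6e^{-D/80}/\eps$. Both quantities are below $e^{-D^{1/4}}$.
\end{proof}

Periodically repeated pockets thus give a staircase rather than a compressible glass, within the stated accuracy. This agrees with the single-layer simulations of Ref.~\cite{Johnstone}.

\section{Incommensurate twist angle}
\label{sec:incomm}

\begin{theorem}\label{th:main}
Let $\theta$ be Diophantine, and let $I$ be a compact interval of regular chemical potentials. There is an $\eps_0>0$ such that the following holds for all $\eps<\eps_0$, $0\le t\le\eps$, $u\in\mathbb R^2$ and $\mu\in I$.

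(a) $\Upsilon\le e^{-\eps^{-b}}$.

(b) $|\rho(\mu)-\rho_0(\mu)|\le C\sqrt\eps$.

(c) If $I$ consists of nondegenerate values, then
\begin{equation*}
\kappa_\delta(\mu)\ge(1-\eps^b)\,\kappa_0(\mu)\quad\text{for }\ e^{-\eps^{-b}}\le\delta\le\eps .
\end{equation*}
\end{theorem}

For $k\ge1$, part (c) excludes every density plateau in $I$ that is wider than $2e^{-\eps^{-b}}$. The constant in (c) is sharp. By (b), the integrals of $\kappa_\delta$ and $\kappa_0$ over $I$ differ by $O(\sqrt\eps)$. The mean of $|\kappa_\delta/\kappa_0-1|$ over $I$ is therefore $O(\eps^b)$. The proof of (a) uses Eq.~\eqref{eq:dio} only through Lemma~\ref{lem:pockets}, so (a) also holds for the angles of Sec.~\ref{sec:comm}.

\subsection{Superfluid stiffness}

We prove (a) with a phase-imprinted trial state, in the spirit of Refs.~\cite{Leggett,PTR}. The phase is constant on each pocket. It must also be blind to the virtual particle--hole pairs between pockets. We achieve this by grouping them into neutral sets, as clustering decoders do in quantum error correction~\cite{BH}.

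\emph{Trial state.} Pairs cut by a seam count as single sites. For each pocket $P$ farther than $D$ from the seams, let $X_P$ be the first coordinate of one of its points. Let $\chi_P(x)$ interpolate linearly in $\dist(x,P)$, from one at distance $D/4$ to zero at distance $D/2$. These functions have disjoint supports. We set
\begin{equation}
\Theta(x)=x_1+\sum_P\chi_P(x)\,(X_P-x_1).
\end{equation}
This function is constant within $D/4$ of each such pocket. By Lemma~\ref{lem:pockets}, its Lipschitz constant is at most $CD^2$.

For an inert cluster farther than $D$ from the seams, let $q_c$ be its particle number minus $N_c$. We call the cluster a \emph{defect} if $q_c\ne0$. Let $\ell=D^{1/3}$. We link defects at distance at most $\ell$, and call the connected components \emph{groups}. A group is \emph{neutral} if $\sum q_c=0$ and \emph{small} if $\sum|q_c|\le\ell$. A small group has diameter at most $\ell^2$. We define
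\begin{equation}
S(q)=\sum_{\text{small neutral groups }G}\ \sum_{c\in G}\Theta(x_c)\,q_c .
\end{equation}

Let $\psi(n)$ be a real ground state at $\Phi=0$ with a definite particle number, written in the occupation basis. Let $c(i)$ be the cluster of site $i$. The trial state is
\begin{equation*}
\psi(n)\exp\Big\{\frac{i\Phi}L\Big(S(q)+\sum_i\big[x_{i,1}-\Theta(x_{c(i)})\big]n_i\Big)\Big\}.
\end{equation*}
Consider a hop from a site $j$ in cluster $c$ to a site $i$ in cluster $c'$, which changes $(n,q)$ into $(n',q')$. It acquires the net phase $\Phi\xi/L$, where
\begin{equation}
\xi=\Theta(x_{c'})-\Theta(x_c)-[S(q')-S(q)].
\end{equation}
Across a seam, the difference of $\Theta$ is taken along the bond. Hops inside a cluster have $\xi=0$. Using $1-\cos y\le y^2/2$, we get
\begin{multline}
\frac{2[E_L(\Phi)-E_L(0)]}{\Phi^2}\\
\le\frac1{L^2}\sum_{\{i,j\}}t_{ij}\sum_n\xi^2\big[n_j\psi(n)^2+n_i'\psi(n')^2\big].\label{eq:var}
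\end{multline}

\emph{A general bound on $\xi$.} We call a group of $q$ or of $q'$ \emph{affected} if it comes within $\ell$ of $x_c$ or $x_{c'}$. The unaffected groups of $q$ and $q'$ coincide. There are at most $C$ affected groups, since distinct groups are more than $\ell$ apart. Each contributes at most $CD^2\ell^3$ to $S$. Hence
\begin{equation}
|\xi|\le CD^3(1+d_{ij}).\label{eq:xi}
\end{equation}
Bonds starting within $D^4$ of a seam therefore contribute $O(1/L)$ to Eq.~\eqref{eq:var}, at fixed $\eps$. Among the others, those with $d_{ij}>\ell/10$ contribute at most $CD^7e^{-\ell/10}$, by Eq.~\eqref{eq:weak}. It remains to treat short bonds far from the seams.

\emph{Short bonds near a pocket.} Suppose that $x_c$ lies within $D/8$ of an active pair. Then $\Theta$ takes a single value on $x_c$, on $x_{c'}$ and on all small affected groups. Neutral groups then contribute nothing to $S(q')-S(q)$, and $\xi=0$.

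\emph{Short bonds far from all pockets.} Otherwise, the set $\cR$ of clusters within $D/8$ of $x_c$ is inert. We define
\begin{equation}
Z(q)=\max_f\sum_{c''\in\cR}f(x_{c''})\,q_{c''},\label{eq:KR}
\end{equation}
where $f$ runs over the 1-Lipschitz functions that vanish at distance $D/8$ or more from $x_c$. A hop of length $d$ changes $Z$ by at most $d+1$, and $Z>0$ requires a defect in $\cR$. So Lemma~\ref{lem:agmon} applies.

Suppose that $Z(q)<\ell/4$. First choose $f$ as a sum of cones of height and radius $1/4$, one on each defect within $D/10$ of $x_c$, with the sign of that defect. This shows that these defects have $\sum|q_{c''}|<\ell$. Every affected group $G$ is therefore small and lies within $\ell^2+2\ell$ of $x_c$. Next choose $f=\pm(\ell-\dist(\cdot,G))_+$, which vanishes on all other defects. This gives $\ell\,|\sum_Gq_{c''}|<\ell/4$, so $G$ is neutral.

If $Z(q)$ or $Z(q')$ is below $\ell/8$, then both are below $\ell/4$. All affected groups of $q$ and of $q'$ then enter $S$. Thus $S(q')-S(q)=\Theta(x_{c'})-\Theta(x_c)$, and $\xi=0$.

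A nonzero $\xi$ thus requires $Z\ge\ell/8$ both before and after the hop. By Lemma~\ref{lem:agmon} and Eq.~\eqref{eq:xi}, these bonds contribute at most $CD^6e^{-\ell/4}$ to Eq.~\eqref{eq:var}. Altogether
\begin{equation}
\Upsilon\le CD^7e^{-D^{1/3}/10}\le e^{-D^{1/4}},
\end{equation}
which proves (a).\hfill$\square$

\subsection{Compressibility}

\emph{Proof of (b).} Since $\langle m_i\rangle\le C$ with and without weak bonds, removing them changes $e$ by $O(\eps)$. Near $I$, the resulting energy density has derivative $-\rho_0$ and a bounded second derivative. By concavity, $-\rho$ lies between the left and right difference quotients of $e$ with step $\sqrt\eps$. This gives (b).\hfill$\square$

To prove (c), we may assume $k\ge1$. We show that isolated active pairs alone supply the compressibility $\kappa_0$. All other pockets can only add to it.

\emph{Isolated pairs.} The displacement $v$ of a pair determines its whole environment. Fix a type $j$ and write
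\begin{equation}
v=(r_j+y)(\cos\varphi,\sin\varphi),\qquad|y|\le l_0\sqrt\eps .\label{eq:seg}
\end{equation}
We call $\varphi$ \emph{admissible} if, at $y=0$, no other active pair lies within distance $D$. By Lemma~\ref{lem:pockets}(i), the remaining directions have measure at most $CD^{2-7\tau/2}/r_j\le1/D$.

For admissible $\varphi$, let $\Lambda_\varphi$ consist of the sites whose clusters lie within $D/2+3$ of the central pair $c_0$ at $y=0$. We keep this set of sites as $y$ varies and layer 1 moves. Because $\sum_{i'}|\partial_yg_{ii'}|\le C/l_0$, the couplings change by $O(\sqrt\eps)\ll\gamma$. So the clusters other than $c_0$ keep a gap of at least $\gamma/C$ for all $y$ and all $|\mu'-\mu|\le\eps$. The same is true if two sites at distance close to $1/2$ become paired or unpaired.

\emph{The threshold of an isolated pair.} Let $H_0$ be the sum of the $h_c$ in $\Lambda_\varphi$ at $y=0$ and chemical potential $\mu$, and let $K=H_0-\inf H_0$. It has two ground states $\Omega_\pm$. They differ only on $c_0$, where their particle numbers are $N(g_j\pm0)$. All other levels are higher by at least $\gamma/C$.

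Let $H$ be the full Hamiltonian on $\Lambda_\varphi$ at $(y,\mu')$. Equation~\eqref{eq:m}, applied to $H_0$, gives
\begin{equation*}
\pm(H-H_0)\le C\sqrt\eps\,(K+D^2),\quad \pm\partial_yH\le\frac C{l_0}(K+D^2).
\end{equation*}
Since $\sqrt\eps D^2\ll\gamma$, the two lowest levels of $H$ are the ground states $\psi_\pm$ in the number sectors of $\Omega_\pm$. Each is simple in its sector. Their energy difference is $F(y)-\nu_j(\mu'-\mu)$ for some function $F$. At $y=0$ and $\mu'=\mu$ only the weak bonds perturb $H_0$, so $|F(0)|\le C\eps D^2$.

The variational principle gives $\langle\psi_\pm|K|\psi_\pm\rangle\le C\sqrt\eps D^2$. With suitable phases, $\zeta=\psi_\pm-\Omega_\pm$ then obeys
\begin{equation*}
\langle\zeta|K+D^2|\zeta\rangle\le C\sqrt\eps\,D^4/\gamma=CD^{4-8\tau}.
\end{equation*}
In the Hellmann--Feynman formula for $F'$, we may thus replace $\psi_\pm$ by $\Omega_\pm$. By the Cauchy--Schwarz inequality, the error is at most $CD^{3-4\tau}/l_0\le C/(l_0D)$.

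After this replacement, all terms not touching $c_0$ cancel. The weak bonds of $c_0$ give $O(\eps/l_0^2)$. Its internal bond gives $-\lambda_j\,\partial_yg\,[1+O(\sqrt\eps)]$. Since $r_j$ is of order $l_0$,
\begin{equation}
F'(y)=\frac{\lambda_jr_jg_j}{2l_0^2}\,\big[1+O(1/D)\big].\label{eq:slope}
\end{equation}
In particular, $F$ takes values of order $\pm\sqrt\eps$ at the two ends of the segment~\eqref{eq:seg}.

For a function $Y$ of the chemical potential, we write $\mathcal DY=2Y(\mu)-Y(\mu+\delta)-Y(\mu-\delta)$. The energy $E(\Lambda_\varphi)$ is the minimum of two linear functions of $\mu'$. The energy $E(\Lambda_\varphi\setminus c_0)$ is linear, by the same min--max argument. Hence
\begin{equation}
\mathcal D\big[E(\Lambda_\varphi)-E(\Lambda_\varphi\setminus c_0)\big]=\big(|\nu_j|\delta-|F(y)|\big)_+ .\label{eq:tent}
\end{equation}
By Eq.~\eqref{eq:slope}, the integral of the right-hand side over $y$ is $2l_0^2\nu_j^2\delta^2/(\lambda_jr_jg_j)$, up to a factor $1+O(1/D)$.

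\emph{Summing over pairs.} Let $\Lambda$ be a large square. Let $\mathcal X$ be the set of pairs that are farther than $D$ from its boundary and whose displacement lies on an admissible segment~\eqref{eq:seg}, of any type. No member of $\mathcal X$ lies within $D/2$ of another. We delete them one at a time. At each step we apply Lemma~\ref{lem:swap} both to the remaining sites and to $\Lambda_\varphi$, which have the same set $B$. At all three chemical potentials this gives
\begin{multline*}
E(\Lambda)=E(\Lambda\setminus\mathcal X)+\sum_{c_0\in\mathcal X}\big[E(\Lambda_\varphi)-E(\Lambda_\varphi\setminus c_0)\big]\\+O(L^2e^{-D/40}).
\end{multline*}
The first term is concave in the chemical potential, so $\mathcal DE(\Lambda\setminus\mathcal X)\ge0$.

We now average over the shift $u$, which does not change $e$. The sum over $\mathcal X$ becomes $L^2-O(LD)$ times an integral over $v$, with measure $(r_j+y)\,dy\,d\varphi$. Using Eq.~\eqref{eq:tent} and letting $L\to\infty$, we find
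\begin{equation}
\delta^2\kappa_\delta\ge\Big(1-\frac CD\Big)\,4\pi l_0^2\,\delta^2\sum_j\frac{\nu_j^2}{\lambda_jg_j}-Ce^{-D/40}.
\end{equation}
For $\delta\ge e^{-D^{1/4}}$, the last term is less than $\delta^2\kappa_0/D$. Since $\eps^b=D^{-1/4}$, this proves (c).\hfill$\square$

\subsection{With and without inter-layer hopping}

For $t_\perp>0$ and $\Delta=0$, all three parts of Theorem~\ref{th:main} hold on any compact interval that avoids a discrete set of $\mu$. This is true for every $V_\perp\ge0$. For example, let $\mu$ lie slightly above $-t_\perp$. The only crossing is then from the empty pair to one boson in the bonding orbital, at $g_1=|\mu|/t_\perp$, and
\begin{equation}
\rho_0=4\pi l_0^2\ln\frac{t_\perp}{|\mu|},\qquad\kappa_0=\frac{4\pi l_0^2}{|\mu|}.
\end{equation}

Now let $t_\perp=0$, so that the single-particle Hamiltonian of each layer is periodic. Suppose that both $\mu\pm\Delta/2$ lie in $(0,1)$, and that the smaller one, $\mu_-$, is below $V_\perp$. Removing a boson from a multiply occupied site always lowers the energy. The only crossing is therefore from two bosons to one, at $V_\perp g_1^2=\mu_-$, and
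\begin{equation}
\rho_0=2-2\pi l_0^2\ln\frac{V_\perp}{\mu_-},\qquad\kappa_0=\frac{2\pi l_0^2}{\mu_-}.\label{eq:Vonly}
\end{equation}
These values of $\mu$ are regular, so (a) and (b) hold. Inter-layer interactions alone thus suppress the stiffness beyond all orders. Part (c) also holds for any fixed bias $\Delta\ne0$, which selects the layer of the single boson.

For $V_\perp=1$ and $\Delta=0$, Ref.~\cite{PRS} reports density-wave lobes in which strongly coupled pairs hold one boson and the others hold two. Such fillings belong to the range of Eq.~\eqref{eq:Vonly}, where $\rho_0$ is strictly increasing. By (b), plateaus there have width $O(\sqrt\eps/l_0^2)$, which tends to zero. Lobes of finite width arise when $g$ is binned into a few values, because $\rho_0$ then becomes a step function. They do not survive in deep lattices with the full Gaussian couplings.

\section{Conclusions}
\label{sec:concl}

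We have shown that the exact ground state of a deep incommensurate bilayer has both defining properties of a BG, to all orders in the coupling between clusters. The stiffness is smaller than every power of $\eps$. The compressibility stays above an explicit value that is only logarithmically small, at resolutions finer than every power of $\eps$. The mechanism is geometric: resonant pairs have displacements close to a few circles, and a Diophantine twist cannot connect them into long chains. At commensurate angles with large cells, the same pockets repeat and produce a staircase.

The results have definite limits. We have not proved that $\Upsilon=0$, nor excluded plateaus narrower than $2e^{-\eps^{-b}}$. Either step would require control of the resonances between pockets on all larger scales. The exponent $b$ is small and not optimized, and we have not estimated $\eps_0$. The theorems therefore do not certify the value $l_0=0.15$ used in Ref.~\cite{PRS}. Its low-order commensurate angle is also outside their scope. Finally, for $t_\perp=\Delta=0$ the singly occupied pairs carry a degenerate layer pseudospin. In that case we resolve the compressibility only on the coarser scale of part (b), and our bound on the common twist of both layers does not exclude a counterflow between them.

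\end{document}
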